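\documentclass{amsart}
\usepackage{amssymb}

\begin{document}

\title[Energy inequalities and limiting absorption]{Energy inequalities and limiting absorption for the closed Dirichlet problem in cold plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closed Dirichlet problem for $(x-y^2)u_{xx}+u_{yy}+\kappa u_x=f$ is shown to be well posed, under a radiation condition, on a class of domains having the origin in their interior. The solution is the limit of vanishing absorption. This holds for $\kappa=1$, for all complex $\kappa$ outside a discrete set, and, on long boxes, for every real $\kappa$. The proof uses a multiplier tangent to the boundary. Otway's energy inequality is also extended to all real $\kappa$, and uniqueness is shown to fail on general domains. \textit{MSC2020}: 35M12, 35B45, 82D10.
\end{abstract}
\maketitle

\section{Introduction}

The operator
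\[
L=K\partial_x^2+\partial_y^2+\kappa\partial_x,\qquad K=x-y^2,
\]
is a qualitative model for waves in a plasma at zero temperature. It is elliptic for $K>0$ and hyperbolic for $K<0$, and it is formally self-adjoint when $\kappa=1$. The \emph{sonic curve} $K=0$ is characteristic at exactly one point, the origin, where $L$ is not of Tricomi type. The physics leads to the \emph{closed} Dirichlet problem
\begin{equation}\label{DP}
Lu=f\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on all of }\partial\Omega.
\end{equation}
Morawetz, Stevens, and Weitzner \cite{MSW} found that, for $\kappa=1/2$, this problem is over-determined in $C^2$. They asked for a well-posed formulation.

Adapting methods of Lupo, Morawetz, and Payne \cite{LMP}, Otway proved (\cite{O1}, Theorem 1) that for $0\le\kappa\le2$,
\begin{equation}\label{otway}
\iint_\Omega\left(|K||u_x|^2+|u_y|^2\right)\le C\|Lu\|^2_{L^2},\qquad u\in C_0^2(\Omega).
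\end{equation}
This yields distribution solutions, but does not single one out. A later paper \cite{O2} gives a unique weak solution for $\kappa=1$ on certain star-shaped domains. Those domains lie in the half-plane $x\ge0$ and have the origin on their boundary. We know of no well-posedness theorem for (\ref{DP}) on a domain which surrounds the origin.

We prove such a theorem. Absorption is modeled by the operator
\[
L_\varepsilon=L+i\varepsilon\partial_x^2,\qquad\varepsilon>0.
\]
Let $\Omega$ be an admissible domain or a box, as defined below, and let $u_\varepsilon\in H^1_0(\Omega)$ solve $L_\varepsilon u_\varepsilon=f$. For $\kappa=1$ we show that
\begin{equation}\label{main1}
\|u_\varepsilon\|_{H^\theta}\le C\|f\|_{H^{-\theta}},\qquad 0\le\theta<\tfrac12,
\end{equation}
uniformly for small $\varepsilon$. As $\varepsilon\to0$, $u_\varepsilon$ converges in $H^\theta$ to the only solution of (\ref{DP}) which satisfies a radiation condition. We also remove from (\ref{otway}) both the weight and the hypothesis of compact support:
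\begin{equation}\label{main2}
\|u\|_{H^1}\le C\|Lu\|_{L^2}\quad\mbox{whenever }u\in H_0^1(\Omega),\ Lu\in L^2(\Omega).
\end{equation}
For smoother $f$, existence, uniqueness, and convergence persist for all complex $\kappa$ outside a discrete set $\mathcal E$. These are the main results (Theorem 8 and Corollary 9). On long boxes $\mathcal E$ contains no real number (Theorem 10), so the case $\kappa=1/2$ is included. We do not know whether $\mathcal E$ avoids the real axis on every admissible domain.

Sec.\ 2 settles the inequality for compactly supported functions. The multiplier is constructed in Sec.\ 3, used in Sec.\ 4, and combined with a uniqueness theorem in Sec.\ 5. In Sec.\ 6 we show that some geometric hypothesis is needed, although we do not claim that ours is the weakest possible.

The method has several sources. It joins the Friedrichs $abc$ method to Mourre's positive commutator method \cite{M}, which Colin de Verdi\`ere and Saint-Raymond \cite{CS} applied to operators of order zero. The use of different regularity in the incoming and outgoing directions follows Vasy \cite{V}. For internal waves, where the limiting equation is hyperbolic with constant coefficients, limiting absorption on bounded domains is due to Dyatlov, Wang, and Zworski \cite{DWZ}. J\'ez\'equel and Wang \cite{JW} study that equation by deforming the domain together with its boundary, an idea close to our tangent multiplier. Kachanovska and Peillon \cite{KP} prove limiting absorption for a different cold plasma equation, which is elliptic on both sides of the resonance curve. Theorem 10 uses complex scaling in the manner of \cite{AC}.

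Throughout, $\Omega$ is a bounded domain containing the origin, $n=(n_1,n_2)$ is its outward unit normal, and
\[
p(\xi,\eta)=K|\xi|^2+|\eta|^2,\qquad\sigma=p(n_1,n_2)\ \mbox{ on }\partial\Omega.
\]
We write $(\,,\,)$ and $\|\cdot\|_0$ for the inner product and norm of $L^2(\Omega)$. A smooth domain is \emph{admissible} if it satisfies the following conditions.

\medskip

(A) $n_1<0$ at every boundary point where $\sigma\le0$.

(B) At each boundary point where $K$ or $\sigma$ vanishes, $n_2\ne0$, and the vanishing function has positive derivative with respect to $x$ along $\partial\Omega$.

(C) For some $\ell>0$, the inequalities $x+\ell>2y^2$ and $(x+\ell)n_1+yn_2>0$ hold at all boundary points with $x\ge0$.

\medskip

\noindent If $x$ is regarded as time, (A) places the spacelike boundary in the past. Condition (B) is a transversality and convexity condition, and (C) is a form of star-shapedness. A \emph{box} is a rectangle $(x_-,x_+)\times(y_-,y_+)$ containing the origin, with $x_+>d^2$, where $d=\max|y_\pm|$.

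\section{Inequalities for functions of compact support}

\textbf{Theorem 1}. \emph{For any $\Omega$ and any real $\kappa$,}
\begin{equation}\label{sharp}
|\kappa-\tfrac12|\,\|u_x\|_0\le\|Lu\|_0,\qquad u\in C_0^2(\Omega),
\end{equation}
\emph{and the constant cannot be improved. The inequality $\|u\|_{H^1}\le C\|Lu\|_0$ holds on $C_0^2(\Omega)$ if and only if $\kappa\ne1/2$.}

\medskip

Since \cite{O1} covers $\kappa=1/2$, it follows that (\ref{otway}) holds for every real $\kappa$.

\medskip

\emph{Proof}. Integration by parts gives
\[
\mathrm{Re}\,(Lu,u_x)=(\kappa-\tfrac12)\|u_x\|_0^2,\qquad\|u_y\|_0^2=-\mathrm{Re}\,(Lu,u)-\iint_\Omega K|u_x|^2.
\]
These identities and Poincar\'e's inequality prove the positive assertions.

Both $L$ and $\partial_x$ are homogeneous of degree $-2$ under $(x,y)\mapsto(\lambda^2x,\lambda y)$. So an inequality of the form (\ref{sharp}) extends from $C_0^2(\Omega)$ to $C_0^\infty(\mathbb R^2)$, and then to the Schwartz class. The Fourier transform in $x$ gives
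\[
\widehat{Lu}=-i\xi^2\hat u_\xi+(\partial_y^2+\xi^2y^2)\hat u+i(\kappa-2)\xi\hat u.
\]
For $\xi>0$, let $\varphi$ be a Gaussian solution of the Schr\"odinger equation $i\xi^2\varphi_\xi=(\partial_y^2+\xi^2y^2)\varphi$. Its $L^2(dy)$ norm is constant. Put $\hat u=\xi^{-3/2}\chi(\delta\log\xi)\varphi$, with $0\ne\chi\in C_0^\infty(\mathbb R)$. Then
\[
\xi\hat u=\xi^{-1/2}\chi\varphi,\qquad\widehat{Lu}=i\xi^{-1/2}\left[(\kappa-\tfrac12)\chi-\delta\chi'\right]\varphi.
\]
The ratio of the $L^2$ norms of $Lu$ and $u_x$ therefore tends to $|\kappa-1/2|$ as $\delta\to0$. This completes the proof.

\section{Multipliers tangent to the boundary}

To a real vector field $V=b\partial_x+c\partial_y$ we associate the quadratic form
\[
Q_V(\xi,\eta)=(VK)\xi^2-2K\xi(b_x\xi+c_x\eta)-2\eta(b_y\xi+c_y\eta).
\]
We call a smooth, compactly supported field $V$ on $\mathbb R^2$ a \emph{tangent multiplier} if its flow preserves $\Omega$, and $Q_V>0$ at every nonzero real covector over $\overline\Omega$ at which $p=0$.

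\bigskip

\textbf{Theorem 2}. \emph{Every box, and every smooth domain satisfying (A) and (B), has a tangent multiplier.}

\bigskip

\emph{Proof}. On a box take $V=\phi(x)\partial_x$, where
\begin{equation}\label{phi}
\phi(x_\pm)=0,\quad\phi>0\mbox{ on }(x_-,x_+),\quad\phi'(x_-)>0,\quad\phi'\ge0\mbox{ on }[x_-,d^2].
\end{equation}
Then $Q_V=(\phi-2K\phi')\xi^2$, and the coefficient is positive where $K\le0$.

Now let $\Omega$ be smooth. The zeros of $p$ are the multiples of $(1,\zeta)$ with $\zeta^2=-K$. They are parametrized by the compact set
\[
\Sigma=\{(y,\zeta):(y^2-\zeta^2,y)\in\overline\Omega\}.
\]
Put $Z=-2\zeta\partial_y-(2y+\zeta)\partial_\zeta$. On functions of $(x,y)$ it acts as $2\zeta^2\partial_x-2\zeta\partial_y$. Hence
\[
Q_V(1,\zeta)=(1+Z)w,\qquad w=b+c\zeta.
\]
Let $\rho$ be smooth and positive in $\Omega$, with $\rho=0$ and $\nabla\rho=-n$ on $\partial\Omega$. Let $G\subset\Sigma$ be the set on which $\rho=Z\rho=0$ and $\zeta\ne0$. It has one point over each of the finitely many zeros of $\sigma$, and no other points.

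\emph{Step 1.} We construct a field $V_1$, with associated function $w_1$, and a smooth function $k\ge0$ compactly supported in $\{K<0\}$, such that:

\emph{i)} $V_1\cdot n=k\sigma$ on $\partial\Omega$;

\emph{ii)} $V_1K>0$ on $\overline\Omega\cap\{K=0\}$;

\emph{iii)} $w_1>0$ on $\Sigma\setminus G$;

\emph{iv)} near $G$ we have $Zw_1=0$, $k>0$, and $Z^2\rho<0$.

\noindent It suffices to do this locally and to use a partition of unity in which only one patch meets each zero of $\sigma$.

Near interior points take $V_1=\partial_x$. Do the same near boundary points with $\sigma<0$, where $k=n_1/\sigma>0$ by (A). Near boundary points with $K>0$ take $V_1=0$.

Near any other boundary point, $\partial\Omega$ is a graph $y=g(x)$, and $\sigma$ is a positive multiple of $1+Kg'^2$. If $\sigma>0$, take $V_1=(1,g')$ and $k=0$. Then $w_1=1+g'\zeta>0$, and \emph{ii)} follows from (B).

Finally let $\sigma=0$ at the point $P=(x_0,g(x_0))$. After a reflection in $y$ we may assume that $\Omega$ lies below the graph; then $g'>0$ by (A). Put $e=(-K)^{-1/2}$. By (B), the function $e(x,g(x))-g'(x)$ vanishes at $x_0$ with positive derivative. So the characteristic $dy/dx=e$ through $P$ touches $\partial\Omega$ from outside, with different curvature. This gives $Z^2\rho<0$. Let $\vartheta$ be a smooth first integral of $\partial_x+e\partial_y$ which vanishes on this characteristic and is positive below it. Take
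\[
V_1=\tfrac12(1,e)+\tfrac12\vartheta\,(1,-e).
\]
Then $w_1=\vartheta$ on the sheet $\zeta=-1/e$, which contains the point of $G$, and $w_1=1$ on the other sheet. On the boundary $\vartheta=O((x-x_0)^2)$. Thus $V_1\cdot n$ is a positive multiple of $e-g'+O((x-x_0)^2)$, and $k=V_1\cdot n/\sigma$ is smooth and positive near $P$.

\emph{Step 2.} For $w_2=e^{Nx}w_1$, where $e^{Nx}$ denotes the exponential, we have
\[
(1+Z)w_2=e^{Nx}\left[(1+Z)w_1+2N\zeta^2w_1\right].
\]
At $\zeta=0$ the bracket equals $V_1K$, so it is positive near $\zeta=0$ for all $N\ge0$. Near $G$ it is at least $w_1$. On the rest of $\Sigma$, the product $\zeta^2w_1$ has a positive lower bound. Fix $N$ so large that $(1+Z)w_2>0$ on $\Sigma\setminus G$, and rename $e^{Nx}k$ as $k$.

\emph{Step 3.} Define
\[
V=e^{Nx}V_1+ke^{-\Lambda\rho}(K\rho_x,\rho_y).
\]
By \emph{i)} this field is tangent to $\partial\Omega$. Its associated function is $w=w_2-\frac12ke^{-\Lambda\rho}Z\rho$, so
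\[
(1+Z)w=(1+Z)w_2+\tfrac12e^{-\Lambda\rho}\left[\Lambda k(Z\rho)^2-kZ^2\rho-(k+Zk)Z\rho\right].
\]
Since $k\ge0$ is smooth, $|k+Zk|\le C\sqrt k$. The last bracket is therefore at least
\[
\tfrac12\Lambda k(Z\rho)^2-kZ^2\rho-C/\Lambda.
\]
By \emph{iv)} this is positive in a fixed neighborhood of $G$ when $\Lambda$ is large.

Outside that neighborhood, $(1+Z)w_2$ has a positive lower bound. There, for a small fixed $\delta$, $|Z\rho|$ is bounded below on $\{\rho\le\delta\}\cap\mathrm{supp}\,k$. So for large $\Lambda$ the bracket is at least $-C/\Lambda$ where $\rho\le\delta$. Where $\rho\ge\delta$ it is at least $-C$, and is multiplied by a factor at most $e^{-\Lambda\delta}$. Hence $(1+Z)w>0$ on $\Sigma$ for large $\Lambda$. This completes the proof.

\bigskip

\textbf{Remarks}. \emph{i)} Every disc of radius $R\le2$ centered at the origin is admissible. On its boundary,
\[
K=x^2+x-R^2,\qquad R^2\sigma=x^3+(R^2-x^2)(1-x^2).
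\]
We have $\sigma>0$ for $x\ge0$, because $(4-x^2)(x^2-1)\le x^2$. Any zero of $\sigma$ has $-\min(1,R)<x<0$, and the derivative is positive there. Condition (C) holds for $\ell>8$.

\emph{ii)} Let $\Omega_0$ be any smooth convex domain with positively curved boundary which contains the origin. Then $\delta\Omega_0$ is admissible for small $\delta$. Indeed, the zeros of $K$ on the boundary lie near $x=0$, where $dK/dx=1+O(\delta)$. The set $\sigma\le0$ lies near the leftmost point. At zeros of $\sigma$ we have $|n_2|\asymp\delta^{1/2}$, so the derivative of $n_2^2$ dominates that of $Kn_1^2$. In (C) take $\ell$ to be a large multiple of $\delta^2$.

\section{Inequalities leading to outgoing solutions}

In this section $\Omega$ is a box or a smooth domain, and $V$ is a tangent multiplier for $\Omega$.

\subsection{Function spaces}

Let $\mathcal G$ be the complex space $H_0^1(\Omega)$, with inner product $\langle u,v\rangle=\iint\nabla u\cdot\nabla\bar v$ and norm $\|\cdot\|$. Let $\Delta^{-1}$ be the inverse of the Dirichlet Laplacian. For $\varepsilon\ge0$ write
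\[
T_\varepsilon=\Delta^{-1}L_\varepsilon=A+i\varepsilon E+(\kappa-1)W,
\]
where
\[
\langle Au,u\rangle=\iint p(\nabla u),\qquad\langle Eu,v\rangle=(u_x,v_x),\qquad\langle Wu,v\rangle=-(u_x,v).
\]
Call an operator $B$ on $\mathcal G$ \emph{differential} if $\langle Bu,v\rangle$ is the integral of a sesquilinear form in $(u,\nabla u)$ and $(v,\nabla v)$ with coefficients in $C^\infty(\overline\Omega)$. Let $\mathcal A$ be the algebra generated by these operators.

Composition with the flow of $V$ is a strongly continuous group $U_t$ on $\mathcal G$, whose generator we again call $V$. If $B$ is differential, a change of variables shows that $B'=\frac d{dt}U_t^*BU_t|_{t=0}$ exists in norm and is differential. Put $S=I'$, where $I$ is the identity. Then $V-S/2$ is skew-symmetric, and it generates a group because $S$ is bounded. Therefore
\[
D=-i(V-S/2)
\]
is self-adjoint on $\mathcal G$. From $\langle BVu,v\rangle+\langle Bu,Vv\rangle=\langle B'u,v\rangle$ we get
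\begin{equation}\label{comm}
i[D,B]=-B'+\tfrac12(BS+SB).
\end{equation}
Thus $\mathcal A$ is stable under commutation with $D$, and Proposition 12 of the Appendix applies to all its elements.

Write $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$. Let $\mathcal G^t$, $t\in\mathbb R$, be the Hilbert scale with norms $\|\langle D\rangle^tu\|$, and let $\mathcal G^\infty=\bigcap\mathcal G^t$. Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $D$ for $(0,\infty)$ and $(-\infty,0]$. For $s>0$ define
\begin{align*}
X^s&=\{u:\Pi_+u\in\mathcal G^{-s-1/2},\ \Pi_-u\in\mathcal G^{s-1/2}\},\\
Y^s&=\{F:\Pi_+F\in\mathcal G^{-s+1/2},\ \Pi_-F\in\mathcal G^{s+1/2}\}.
\end{align*}
We call the elements of $X^s$ \emph{outgoing}. For $s=1/2$ this radiation condition says that $u\in\mathcal G^{-1}$ and that the negative-frequency part $\Pi_-u$ has finite energy. We record four facts.

\emph{a)} Elements of $\mathcal A$ are bounded on all these spaces, by (\ref{A1}) with $h=1$. Complex conjugation changes $D$ to $-D$.

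\emph{b)} We have $\|Wu\|,\|W^*u\|\le\|u\|_0$, so $W$ is compact. So is $[D,W]$, which is a norm limit of compact difference quotients. The form $\langle Wu,Vv\rangle=-(u_x,Vv)$ is differential, so $DW\in\mathcal A$.

\emph{c)} By (\ref{comm}), $(D+i)^N=\sum_{j\le N}V^jB_j$ with $B_j\in\mathcal A$. Integrating by parts along the tangent field $V$, we find that
\begin{equation}\label{data}
\Delta^{-1}:H^N(\Omega)\to\mathcal G^{N+1}\ \mbox{ is bounded for }N=0,1,2,\dots
\end{equation}

\emph{d)} The space $C_0^\infty(\Omega)$ is dense in $\mathcal G$ and invariant under $U_t$. It is therefore a core for every power of $V$, and is dense in every $\mathcal G^N$. Consequently the pairing $(u,\varphi)=-\langle u,\Delta^{-1}\varphi\rangle$ embeds $\mathcal G^{-N}$ in the distributions on $\Omega$, and $T_\varepsilon u=\Delta^{-1}f$ is equivalent to $L_\varepsilon u=f$. By \emph{c)}, each element of $\mathcal G^{-N}$ is a sum $\sum_{j\le N}V^ju_j$ of \emph{tangential} derivatives of functions $u_j\in H^1_0(\Omega)$. In this sense it vanishes on the entire boundary. In particular $\mathcal G^{-1}\subset L^2(\Omega)$.

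We shall also use Ehrling's inequality: if $B$ is a compact map from $\mathcal G$ to a Hilbert space and $\|\cdot\|_*$ is a continuous norm on $\mathcal G$, then $\|Bv\|\le\delta\|v\|+C_\delta\|v\|_*$ for each $\delta>0$.

\subsection{The inequalities}

\ \medskip

\textbf{Lemma 3}. \emph{There is a constant $c_0>0$ such that $M=i[D,A]$ satisfies}
\[
\langle Mv,v\rangle\ge c_0\|v\|^2-C\|Av\|^2-C\|v\|_0^2.
\]

\emph{Proof}. Extend $Q_V$ to a Hermitian form. Integration by parts gives
\begin{equation}\label{Aprime}
-\langle A'v,v\rangle=\iint_\Omega(Q_V+p\,\mathrm{div}\,V)(\nabla v).
\end{equation}
Finsler's lemma says that a real quadratic form which is positive on the nonzero null vectors of $p$ becomes positive definite after some real multiple of $p$ is added. A partition of unity then gives a smooth real function $\mu$ with $Q_V+p\,\mathrm{div}\,V+\mu p\ge2c_0(|\xi|^2+|\eta|^2)$ on $\overline\Omega$. Moreover,
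\[
\iint\mu\,p(\nabla v)=\mathrm{Re}\,\langle Av,\mu v\rangle+O(\|v\|\,\|v\|_0).
\]
The lemma follows from (\ref{comm}) and Cauchy's inequality.

\bigskip

\textbf{Theorem 4}. \emph{There is a constant $C_1$ with the following property. Let $\kappa\in\mathbb C$ and $s>C_1|\kappa-1|$. Then there are constants $C,\varepsilon_0>0$ and a compact map $J:X^s\to L^2$ such that}
\begin{equation}\label{semi}
\|u\|_{X^s}\le C\left(\|T_\varepsilon u\|_{Y^s}+\|Ju\|_0\right)
\end{equation}
\emph{whenever $0\le\varepsilon\le\varepsilon_0$, $u\in X^s$, and $T_\varepsilon u\in Y^s$. The map}
\begin{equation}\label{map}
T_0:\{u\in X^s:T_0u\in Y^s\}\to Y^s
\end{equation}
\emph{is Fredholm. Its domain does not depend on $\kappa$ and has $Y^s$ as a core.}

\bigskip

\emph{Proof}. For $0<h\le1$ define
\begin{equation}\label{weights}
r(\lambda)=\langle h\lambda\rangle^{1/2},\qquad m(\lambda)=(h\lambda+\langle h\lambda\rangle)^{-s},
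\end{equation}
and write $r,m$ also for $r(D),m(D)$. For fixed $h$, the norms of $X^s$ and $Y^s$ are equivalent to $\|r^{-1}mu\|$ and $\|rmF\|$. So we put $v=r^{-1}mu$ and study the operator
\[
\mathcal T=rmT_\varepsilon m^{-1}r
\]
on $\mathcal G$. Below, $C$ and the $O$-terms may depend on $s$ and $\kappa$, but not on $h$ or $\varepsilon$. By (\ref{A2}),
\begin{equation}\label{expand}
\mathcal T=rT_\varepsilon r-sh[D,T_\varepsilon]+O(h^2).
\end{equation}
We can write $r^2=1+h\psi(hD)D$ with $|\psi|\le1$. Since $DW$ is bounded, (\ref{A3}) gives
\begin{equation}\label{W}
\|rWr-W\|\le C_0h,
\end{equation}
with $C_0$ independent of $s$ and $\kappa$.

Let $v\in\mathcal G^1$. The operator $rAr$ is symmetric, $rEr\ge0$, and $-sh[D,A]=ishM$. Hence
\[
\mathrm{Im}\,\langle\mathcal Tv,v\rangle\ge sh\langle Mv,v\rangle-\left[C_0h|\kappa-1|+C(h^2+\varepsilon)\right]\|v\|^2-\|W_1v\|\,\|v\|,
\]
where $W_1=(\kappa-1)(W-sh[D,W])$ is compact. By (\ref{A1}), $r^{-2}\mathcal T=T_\varepsilon+O(h)$, so
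\[
\|Av\|\le\|\mathcal Tv\|+C(h+\varepsilon)\|v\|+C\|v\|_0.
\]
Take $C_1=2C_0/c_0$ and apply Lemma 3. The leading term $c_0sh\|v\|^2$ is at least twice $C_0h|\kappa-1|\,\|v\|^2$. Choose first $h$ and then $\varepsilon_0$ small, and apply Ehrling's inequality to $W_1$. With a new constant, we obtain
\begin{equation}\label{vest}
\|v\|\le C\left(\|\mathcal Tv\|+\|v\|_0\right).
\end{equation}
The formal adjoint $\mathcal T^*$ satisfies the same inequality. Indeed, its quadratic form has the opposite imaginary part, and $r^{-2}\mathcal T^*=T_\varepsilon^*+O(h)$.

Now suppose only that $v$ and $\mathcal Tv$ lie in $\mathcal G$. Put $R_\delta=(1+i\delta D)^{-1}$. Then
\[
[rT_\varepsilon r,R_\delta]=i\,(\delta^{1/2}rR_\delta)\,[D,T_\varepsilon]\,(\delta^{1/2}rR_\delta),
\]
and $\delta^{1/2}rR_\delta$ is uniformly bounded and tends strongly to zero. By (\ref{expand}), $R_\delta v\to v$ and $\mathcal TR_\delta v\to\mathcal Tv$. So $\mathcal G^1$ is a core for the maximal operator $\mathcal T$, and likewise for $\mathcal T^*$. The two maximal operators are therefore adjoint to each other, and both satisfy (\ref{vest}). As $\mathcal G$ embeds compactly in $L^2$, they are Fredholm.

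Finally, $rmWm^{-1}r$ is bounded by (\ref{A2}) and (\ref{W}), so the domain is independent of $\kappa$. The condition $v\in\mathcal G^1$ means that $u\in Y^s$. This completes the proof.

\bigskip

\textbf{Lemma 5}. \emph{If $u\in X^s$ for some $s>0$ and $Au=0$, then $u\in\mathcal G^\infty$.}

\bigskip

\emph{Proof}. Fix $N$. For $0<\delta,h\le1$ put
\[
g(\lambda)=\langle h\lambda\rangle^N\langle\delta h\lambda\rangle^{-N-s-1},\qquad\phi(\lambda)=\int_\lambda^\infty g^2.
\]
Then $v=g(D)u$ lies in $\mathcal G$. Let $\phi_R(\lambda)=\phi(\lambda)\chi(\lambda/R)$, where $\chi\in C_0^\infty$ equals $1$ near $0$. Since $\phi_R(D)u\in\mathcal G^\infty$ and $Au=0$, we have $\langle[\phi_R(D),A]u,u\rangle=0$.

Let $\nu=m/r$ be the weight defining $X^s$. For fixed $h$, $\delta$, and $j\ge1$, we have $|\phi_R^{(j)}|\le C\nu^2$ uniformly in $R$. For $\lambda<0$ this uses $s>0$. In the notation of the Appendix,
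\[
\frac{\phi_R(\lambda)-\phi_R(\mu)}{\nu(\lambda)\nu(\mu)}=\mathcal O(1)
\]
uniformly in $R$. So the forms $[\phi_R(D),A]$ are uniformly bounded on $X^s$. They converge on a dense set, and hence $\langle[\phi(D),A]u,u\rangle=0$.

Next, $g$ is a weight in the sense of the Appendix, uniformly in $\delta$ and $h$. Therefore
\[
\frac{\phi(\lambda)-\phi(\mu)}{g(\lambda)g(\mu)}=-(\lambda-\mu)\int_0^1\frac{g(\mu+t(\lambda-\mu))^2}{g(\lambda)g(\mu)}\,dt=-(\lambda-\mu)+\mathcal O(h).
\]
It follows that $|\langle Mv,v\rangle|\le Ch\|v\|^2$. Also $Av=(A-gAg^{-1})v$, so $\|Av\|\le Ch\|v\|$. For a small fixed $h$, Lemma 3 and Ehrling's inequality give
\[
\|v\|\le C\|v\|_0\le\tfrac12\|v\|+C'\|v\|_{\mathcal G^{-N-s-1}}\le\tfrac12\|v\|+C'\|u\|_{\mathcal G^{-s-1}},
\]
uniformly in $\delta$. Letting $\delta\to0$, we conclude that $u\in\mathcal G^N$.

\bigskip

\textbf{Corollary 6}. \emph{Let $\kappa=1$. The space $\mathcal N=\{u\in H_0^1(\Omega):Lu=0\}$ is finite-dimensional and lies in $\mathcal G^\infty$. For each $s>0$, the map (\ref{map}) has kernel $\mathcal N$, and its range is the annihilator of $\mathcal N$.}

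\bigskip

\emph{Proof}. Since $\mathcal G\subset X^{1/2}$, Lemma 5 shows that $\mathcal N\subset\mathcal G^\infty$ and that $\mathcal N$ is the kernel. If $\mathcal T^*v=0$, then $u=mrv$ satisfies $Au=0$. Because $m(-\lambda)=1/m(\lambda)$, we have $\bar u\in X^s$. Lemma 5 thus identifies the cokernel with $\mathcal N$ as well.

\section{Inequalities leading to unique solutions}

\textbf{Theorem 7}. \emph{If $\Omega$ is admissible or is a box, then $\mathcal N=\{0\}$.}

\bigskip

\emph{Proof}. Let $u\in\mathcal N$ be real. By Corollary 6, $Vu\in H_0^1$ for every tangent multiplier $V$.

\emph{Case 1: $\Omega$ is a box.} We have $\langle A'u,u\rangle=2\langle Au,Vu\rangle=0$. By (\ref{Aprime}),
\[
\iint_\Omega(\phi-K\phi')u_x^2+\phi'u_y^2=0
\]
for every $\phi$ satisfying (\ref{phi}). Let $\phi$ be fixed on $[x_-,d^2]$, equal to $1$ on $[d^2,x_+-\delta]$, and decreasing on $[x_+-\delta,x_+]$ with $\phi'=O(1/\delta)$. All contributions are nonnegative except that of $\phi'u_y^2$ on the last interval. Near $x=x_+$ the equation is elliptic and the domain is convex, so $u\in H^2$ there (\cite{G}, Ch.\ 3). As $u_y=0$ on $x=x_+$, the negative contribution is $O(\delta)$. Hence $u_x=0$, and so $u=0$.

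\emph{Case 2: $\Omega$ is admissible.} If $\tilde V$ is any smooth field tangent to $\partial\Omega$, then $V+\delta\tilde V$ is a tangent multiplier for small $\delta$. So $\tilde Vu\in H^1_0$. Thus $u\in H^2$ locally in $\Omega$. Solving the equation for the second normal derivative, we see that $u\in H^2$ up to the boundary wherever $\sigma\ne0$.

We claim that $\sigma>0$ at boundary points with $x\ge0$. Otherwise $n_1<0$ by (A), and $|n_2|\le\sqrt{-K}\,|n_1|\le|y||n_1|$. Then $(x+\ell)n_1+yn_2\le(y^2-x-\ell)|n_1|$, contrary to (C).

By compactness we can choose $\delta>0$ so that $x+\ell>2y^2+\delta$ on $\overline\Omega\cap\{x\ge-\delta\}$, and so that $\sigma$ and $(x+\ell)n_1+yn_2$ are positive on $\partial\Omega\cap\{x\ge-\delta\}$. Let $\chi(x)$ be smooth and nondecreasing, zero for $x\le-\delta$, positive for $x>-\delta$, and constant for $x\ge0$. Multiply $Lu=0$ by $2\chi\,[(x+\ell)u_x+yu_y]$ and integrate by parts:
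\begin{align*}
0={}&\iint_\Omega\chi\,(x+\ell-2y^2)u_x^2+\iint_\Omega\chi'\left[(x+\ell)(u_y^2-Ku_x^2)-2Kyu_xu_y\right]\\
&+\int_{\partial\Omega}\chi\,\sigma\left[(x+\ell)n_1+yn_2\right](\partial_nu)^2.
\end{align*}
On the support of $\chi'$ we have $K\le0$ and $|y|\sqrt{-K}\le y^2+\delta/2<x+\ell$. So all three integrands are nonnegative. It follows that $u_x=0$, and hence $u=0$, for $x>-\delta$.

Suppose that $u\ne0$. Let $P=(x_1,y_1)$ be a point of its support with $x_1$ maximal. Then $x_1<0$, so near $P$ the equation is strictly hyperbolic, with $x$ as time. If $P$ is an interior point, or a boundary point with $\sigma>0$, then $u=0$ near $P$ by local uniqueness for the backward Cauchy problem or Cauchy--Dirichlet problem.

If $\sigma(P)\le0$, then by (A) and (B) the boundary near $P$ has $\sigma<0$ and $n_1<0$ for $x<x_1$. Take a point of $\Omega$ near $P$ with $x<x_1$. By the comparison theorem for ordinary differential equations, the closed triangle formed by the two characteristics through this point and the line $x=x_1$ lies in $\Omega$. Uniqueness for the Cauchy problem shows that $u=0$ on the triangle. Again $u=0$ near $P$. This contradiction completes the proof.

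\bigskip

\textbf{Theorem 8}. \emph{Let $\Omega$ be admissible or a box. There is a set $\mathcal E\subset\mathbb C$, having no finite accumulation point and not containing $1$, with the following property. If $\kappa\notin\mathcal E$ and $s>C_1|\kappa-1|$, then there are constants $C,\varepsilon_0>0$ such that}
\begin{equation}\label{uniform}
\|u\|_{X^s}\le C\|T_\varepsilon u\|_{Y^s}
\end{equation}
\emph{whenever $0\le\varepsilon\le\varepsilon_0$, $u\in X^s$, and $T_\varepsilon u\in Y^s$. For every $F\in Y^s$, the equation $T_\varepsilon u=F$ has exactly one solution $u_\varepsilon\in X^s$, and $u_\varepsilon\to u_0$ in $X^s$ as $\varepsilon\to0$. For $0<\varepsilon\le\varepsilon_0$ the operator $T_\varepsilon$ is invertible on $\mathcal G$, and $u_\varepsilon=T_\varepsilon^{-1}F$.}

\bigskip

\emph{Proof}. Fix $s$. On the disc $C_1|\kappa-1|<s$, the maps (\ref{map}) form a holomorphic Fredholm family. It is invertible at $\kappa=1$, by Corollary 6 and Theorem 7. By the analytic Fredholm theorem its inverse $R(\kappa)$ is meromorphic, and the family is invertible except at the poles. Suppose that $\kappa$ is not a pole.

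If (\ref{uniform}) fails for every $C$ and $\varepsilon_0$, there are $\varepsilon_j\to0$ and unit vectors $u_j\in X^s$ with $T_{\varepsilon_j}u_j\to0$ in $Y^s$. A subsequence has a weak limit $u$, and $T_0u=0$. By (\ref{semi}), $Ju\ne0$. This contradiction proves (\ref{uniform}).

Let $\varepsilon>0$. The imaginary part of $\langle(A+i\varepsilon E)u,u\rangle$ is $\varepsilon\|u_x\|_0^2$, and the real part is at least $\|u_y\|_0^2-C\|u_x\|_0^2$. So $A+i\varepsilon E$ is invertible on $\mathcal G$, and $T_\varepsilon$ is Fredholm of index zero there. The iterated commutators of $(A+i\varepsilon E)^{-1}$ with $D$ are bounded, and $W$ maps $\mathcal G^t$ to $\mathcal G^{t+1}$. If $u\in\mathcal G$ and $T_\varepsilon u=0$, then iterating the identity
\[
u=(1-\kappa)(A+i\varepsilon E)^{-1}Wu
\]
shows that $u\in\mathcal G^\infty$. Hence $u=0$ by (\ref{uniform}). So $T_\varepsilon$ is invertible. Its inverse also has bounded iterated commutators, and therefore maps $Y^s$ into $Y^s\subset X^s$.

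If $F=T_0u$ with $u\in Y^s$, then $u_\varepsilon-u=-i\varepsilon T_\varepsilon^{-1}Eu$, which tends to zero in $X^s$ by (\ref{uniform}). Such $F$ are dense in $Y^s$, because $Y^s$ is a core. The uniform bound then gives convergence for every $F$.

Finally, by density, the poles of $R$ are determined by the functions $\langle R(\kappa)F,F'\rangle$ with $F,F'\in\mathcal G^\infty$. Away from the poles these equal $\lim\langle T_\varepsilon^{-1}F,F'\rangle$, which does not involve $s$. So the sets of poles for different $s$ agree on their common discs. We let $\mathcal E$ be their union.

\bigskip

\textbf{Corollary 9}. \emph{Let $\Omega$ be admissible or a box.}

\emph{a) Let $\kappa\notin\mathcal E$, $s>C_1|\kappa-1|$, and $f\in H^N(\Omega)$, where $N\ge s-1/2$ is an integer. Then the closed Dirichlet problem (\ref{DP}) has exactly one solution in $X^s$. It depends continuously on $f$. It is the limit of the solutions $u_\varepsilon\in H_0^1(\Omega)$ of $L_\varepsilon u_\varepsilon=f$, and so does not depend on $s$ or $V$.}

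\emph{b) If $\kappa=1$ and $0\le\theta<1/2$, the same is true for every $f\in H^{-\theta}(\Omega)$, with $s=1/2-\theta$. The convergence holds in $H^\theta(\Omega)$, and inequalities (\ref{main1}) and (\ref{main2}) hold.}

\bigskip

\emph{Proof}. We have $\mathcal G^{s+1/2}\subset Y^s$ and $X^s\subset\mathcal G^{-s-1/2}$. So \emph{a)} follows from Theorem 8 and (\ref{data}).

The operator $\Delta^{-1}$ maps $H^{-1}$ to $\mathcal G$ and $L^2$ to $\mathcal G^1$. By interpolation it maps $H^{-\theta}$ to $\mathcal G^{1-\theta}$. Similarly, the inclusions $\mathcal G\subset H^1$ and $\mathcal G^{-1}\subset L^2$ give $\mathcal G^{\theta-1}\subset H^\theta$. This proves all of \emph{b)} except (\ref{main2}). If $u\in H_0^1$ and $Lu\in L^2$, then (\ref{uniform}) with $s=1/2$ and $\varepsilon=0$ gives $\|\Pi_-u\|\le C\|Lu\|_0$. The same inequality for $\bar u$ bounds $\|\Pi_+u\|$.

\bigskip

\textbf{Remarks}. \emph{i)} For $\kappa=1$ the absorbed power has a limit:
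\[
\varepsilon\|\partial_xu_\varepsilon\|_0^2=-\mathrm{Im}\,(f,u_\varepsilon)\to-\mathrm{Im}\,(f,u_0).
\]

\emph{ii)} The outgoing solution need not have finite energy, even for smooth $f$. Let $\kappa=1$ and let $\Omega$ be admissible. Choose $z\in C^\infty(\overline\Omega)$ whose boundary values are not identically zero and are supported where $\sigma<0$. Suppose that $u\in H_0^1$ solves $Lu=Lz$. Then $u$ and $\bar u$ lie in $X^{1/2}$ and have smooth data, so they lie in every $X^s$. Thus $u\in\mathcal G^\infty$ for every $V$. The proof of Theorem 7 does not use the boundary condition where $\sigma<0$, so it applies to $u-z$. It gives $u=z$, a contradiction.

\subsection{All real values of $\kappa$}

\ \medskip

\textbf{Theorem 10}. \emph{If $\Omega$ is a box with $x_++x_->2d^2$, then $\mathcal E\cap\mathbb R=\emptyset$.}

\bigskip

\emph{Proof}. Join $x_-$ to $x_+$ by the curve $\Gamma=d^2+\varrho(\varphi)e^{i\varphi}$, as $\varphi$ decreases from $\pi$ to $0$. Here $\varrho$ is smooth and nonincreasing, $\varrho=d^2-x_-$ on $[\pi/2,\pi]$, $\varrho(0)=x_+-d^2$, and $\varrho'(0)<0$. The hypothesis makes this possible. Parametrize the curve regularly by $x\in[x_-,x_+]$, with $\mathrm{Re}\,\Gamma(x)=x$ for $x\ge0$. Then $\mathrm{Re}\,\Gamma'>0$ except at $x_-$, and $|\Gamma-d^2|$ is nondecreasing. Hence
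\begin{equation}\label{contour}
\mathrm{Re}\left[(\Gamma-y^2)\overline{\Gamma'}\right]\ge0\quad\mbox{for }|y|\le d.
\end{equation}
For a contour $\gamma(x)$ with $\gamma'\ne0$, define a form on $\mathcal G$ by
\[
B_\gamma(u,v)=\iint_\Omega\alpha u_x\bar v_x+\beta u_y\bar v_y-(\kappa-1)u_x\bar v,\qquad\alpha=\frac{\gamma-y^2+i\varepsilon}{\gamma'},\quad\beta=\gamma'.
\]
Call $B_\gamma$ \emph{elliptic} if $\alpha/\beta\notin(-\infty,0]$ on $\overline\Omega$. In that case $\omega=\beta^{-1}(\alpha/\beta)^{-1/2}$ satisfies $\mathrm{Re}\,\omega\alpha>0$ and $\mathrm{Re}\,\omega\beta>0$. So $B_\gamma(u,\bar\omega u)$ obeys G\aa rding's inequality, and $B_\gamma$ is Fredholm of index zero.

First let $\gamma=\Gamma$ and $\varepsilon=0$. Then $\alpha\ne0$, and $\mathrm{Re}\,\alpha\ge0$ by (\ref{contour}). Also $\mathrm{Re}\,\beta>0$ except at $x_-$, where $\alpha/\beta>0$. So $B_\Gamma$ is elliptic. If $\kappa$ is real, the first-order term contributes nothing to $\mathrm{Re}\,B_\Gamma(u,u)$. Thus $B_\Gamma(u,u)=0$ forces $u_y=0$, and hence $u=0$. It follows that $B_\Gamma$ is invertible for $\kappa$ near any given real $\kappa_0$ and for small $\varepsilon\ge0$.

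Next let $\varepsilon>0$ be small and $\gamma=(1-\tau)x+\tau\Gamma$, with $0\le\tau\le1$. Put
\[
\vartheta=\arg(\gamma-y^2+i\varepsilon)\in(0,\pi),\qquad\psi=\arg\gamma'\in(-\pi/2,\pi/2].
\]
The form is elliptic if $|\vartheta-2\psi|<\pi$, which is clear where $\psi\ge0$. Where $\psi<0$ we have $x>d^2$ and $\gamma=x+i\tau\,\mathrm{Im}\,\Gamma$, so $\vartheta$ and $|\psi|$ are nondecreasing in $\tau$. At $\tau=1$ and $\varepsilon=0$, (\ref{contour}) gives $\vartheta+|\psi|\le\pi/2$ there, while $|\psi|$ stays away from $\pi/2$. So for small $\varepsilon$ all these forms are elliptic.

Fix such an $\varepsilon$, and let
\[
\gamma=x+t_1(\mathrm{Re}\,\Gamma-x)+t_2\,\mathrm{Im}\,\Gamma,
\]
where $t=(t_1,t_2)$ lies in a small connected neighborhood in $\mathbb C^2$ of the segment $\{(\tau,i\tau):0\le\tau\le1\}$. The family $B_\gamma$ is holomorphic in $(t,\kappa)$ and Fredholm, and is invertible at $t=0$, $\kappa=1$. For polynomials $f,g$, let $u$ solve $B_\gamma(u,v)=-\iint f(\gamma,y)\gamma'\bar v$ for all $v\in\mathcal G$, and put
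\[
\Phi=\iint_\Omega u\,g(\gamma,y)\,\gamma'.
\]
Then $\Phi$ is meromorphic in $(t,\kappa)$. For small real $t$, $\gamma$ is a change of variable on $[x_-,x_+]$, which leaves $\Phi$ unchanged. So $\Phi$ is independent of $t$.

Compare $\gamma=x$ with $\gamma=\Gamma$, and let $\varepsilon\to0$, for $\kappa\notin\mathcal E$ near $\kappa_0$. By Theorem 8, $(R(\kappa)\Delta^{-1}f,\bar g)$ equals the value of $\Phi$ for $\gamma=\Gamma$ and $\varepsilon=0$. That value is holomorphic at $\kappa_0$. Polynomials are dense in $H^N(\Omega)$, so their images under $\Delta^{-1}$ are dense in $\mathcal G^{N+1}$, by \emph{c)} and \emph{d)} of Sec.\ 4.1. Hence $R$ has no pole at $\kappa_0$. This completes the proof.

\section{On the need for a geometric hypothesis}

\textbf{Proposition 11}. \emph{For every real $\kappa$ there is a smooth bounded domain $\Omega$ containing the origin on which $Lu=0$ has a nonzero solution in $H_0^1(\Omega)$.}

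\bigskip

\emph{Proof}. Introduce characteristic coordinates near $(-1,0)$, and rescale them by a small factor $\delta$. On a square $|\alpha|,|\beta|\le3$ the equation becomes
\[
v_{\alpha\beta}+\delta(a_1v_\alpha+a_2v_\beta)=0,
\]
with smooth coefficients bounded uniformly in $\delta$. Let $g$ be smooth and even, with $g=0$ on $[-1,1]$, $g'>0$ on $(1,\infty)$, and $g(2)=1$. Put $v_0=\alpha(2-\alpha)-g(\beta)$. Its zero set is a closed curve on which $\nabla v_0\ne0$.

Solve the Goursat problem with $v=v_0$ on both axes. Successive approximation gives $v=v_0+O(\delta)$ in $C^1$. So for small $\delta$, the set $\Omega_0=\{v>0\}$ is a smooth Jordan domain. Its boundary contains the characteristic segment $\alpha=0$, $|\beta|<1$. Extend $v|_{\Omega_0}$ by zero to a function $u$. Since $v=v_\beta=0$ on the segment, $u$ solves the equation across it. Now form $\Omega$ by attaching to $\Omega_0$, through this segment only, a smooth channel which reaches the origin. This completes the proof.

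\bigskip

\textbf{Remark}. On such a domain (\ref{main2}) fails. Let $\kappa=1$ and let $f$ be the solution just constructed. Pairing $L_\varepsilon u_\varepsilon=f$ with $f$ gives $\|\partial_xu_\varepsilon\|_0\ge C^{-1}/\varepsilon$. The identity $\varepsilon\|\partial_xu_\varepsilon\|_0^2=-\mathrm{Im}\,(f,u_\varepsilon)$ then shows that (\ref{main1}) fails too.

The proposition also applies to $L^*$, which is $L$ with $\kappa$ replaced by $2-\kappa$. It shows that on a general domain, the identity $(u,L^*\xi)=(f,\xi)$ in Corollary 2 of \cite{O1} cannot be required for all $\xi\in H_0^1$ with $L^*\xi\in L^2$. The proof given there establishes it for $\xi\in C_0^\infty(\Omega)$.

\section{Appendix. A commutator calculus}

The following is a version of the standard commutator expansion. Let $D$ be self-adjoint, and let $B$ be a bounded operator all of whose iterated commutators with $D$ are bounded. For $k\in C_0^\infty(\mathbb R^2)$, write $k(\lambda,\mu)=\iint\hat k(t,t')e^{it\lambda+it'\mu}\,dt\,dt'$ and put
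\[
k\{B\}=\iint\hat k(t,t')\,e^{itD}Be^{it'D}\,dt\,dt'.
\]
Multiplying $k$ by $a(\lambda)b(\mu)$ replaces $k\{B\}$ by $a(D)\,k\{B\}\,b(D)$. Multiplying $k$ by $\lambda-\mu$ replaces $B$ by $[D,B]$. By the first rule, $k\{B\}$ is defined for every smooth $k$, as a form on vectors of compact spectral support.

We write $k=\mathcal O(\gamma)$ if $|\partial^\alpha k|\le C\gamma\langle\lambda-\mu\rangle^N$ for $|\alpha|\le2$, with $C$ and $N$ independent of the parameters. A \emph{weight} is a positive function $g$, depending on $h\in(0,1]$, such that
\[
|(\log g)^{(j)}(\lambda)|\le C_jh^j\langle h\lambda\rangle^{-j},\qquad j\ge1.
\]
The functions $r$ and $m$ of (\ref{weights}) are weights, as are products and reciprocals of weights.

\bigskip

\textbf{Proposition 12}. \emph{If $k=\mathcal O(\gamma)$, then $k\{B\}$ extends to an operator of norm $O(\gamma)$. For every weight $g$, the following hold in operator norm:}
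\begin{align}
gBg^{-1}&=B+O(h),\label{A1}\\
rmBm^{-1}r&=rBr-sh[D,B]+O(h^2),\label{A2}\\
rBr&=r^2B+O(h).\label{A3}
\end{align}

\emph{Proof}. Choose $j$ with $2j\ge N+2$. Then $k\{B\}=k_1\{B_1\}$, where
\[
k_1=\langle\lambda-\mu\rangle^{-2j}k,\qquad B_1=(1+\mathrm{ad}_D^2)^jB,\qquad\mathrm{ad}_DB=[D,B].
\]
Let $P_l$ be the spectral projection of $D$ for $[l,l+1)$. Cut $k_1$ off to a neighborhood of $[l,l+1]\times[l',l'+1]$. The $L^1$ norm of the Fourier transform of the result is bounded by a constant times its $H^2$ norm. So
\[
\|P_l\,k_1\{B_1\}\,P_{l'}\|\le C\gamma\langle l-l'\rangle^{-2},
\]
and Schur's test proves the first assertion.

For a weight, integration of $(\log g)'$ gives $g(\lambda)/g(\mu)\le C\langle\lambda-\mu\rangle^N$. Taylor's formula with integral remainder then yields
\begin{align*}
\langle h\mu\rangle\left[\frac{g(\lambda)}{g(\mu)}-1\right]&=\mathcal O(h),\\
\langle h\mu\rangle^2\left[\frac{g(\lambda)}{g(\mu)}-1-(\lambda-\mu)\frac{g'(\mu)}{g(\mu)}\right]&=\mathcal O(h^2).
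\end{align*}
The first formula gives (\ref{A1}). With $g=r$ and the variables interchanged, it gives (\ref{A3}). Finally, $m'/m=-sh/\langle h\mu\rangle$ and $r(\lambda)r(\mu)=\langle h\mu\rangle(1+\mathcal O(h))$. So the second formula gives
\[
r(\lambda)r(\mu)\left[\frac{m(\lambda)}{m(\mu)}-1\right]=-sh(\lambda-\mu)+\mathcal O(h^2),
\]
which is (\ref{A2}). This completes the proof.

\begin{thebibliography}{99}

\bibitem{AC} J. Aguilar and J. M. Combes, A class of analytic perturbations for one-body Schr\"odinger Hamiltonians, \emph{Comm. Math. Phys.} \textbf{22} (1971), 269--279.

\bibitem{CS} Y. Colin de Verdi\`ere and L. Saint-Raymond, Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0, \emph{Comm. Pure Appl. Math.} \textbf{73} (2020), 421--462.

\bibitem{DWZ} S. Dyatlov, J. Wang, and M. Zworski, Mathematics of internal waves in a 2D aquarium, arXiv:2112.10191.

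\bibitem{G} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{JW} M. J\'ez\'equel and J. Wang, Stationary internal waves in a two-dimensional aquarium at low viscosity, arXiv:2601.07391.

\bibitem{KP} M. Kachanovska and \'E. Peillon, Limiting absorption principle for a hybrid resonance in a two-dimensional cold plasma, arXiv:2510.15153.

\bibitem{LMP} D. Lupo, C. S. Morawetz, and K. R. Payne, On closed boundary value problems for equations of mixed elliptic-hyperbolic type, \emph{Comm. Pure Appl. Math.} \textbf{60} (2007), 1319--1348.

\bibitem{MSW} C. S. Morawetz, D. C. Stevens, and H. Weitzner, A numerical experiment on a second-order partial differential equation of mixed type, \emph{Comm. Pure Appl. Math.} \textbf{44} (1991), 1091--1106.

\bibitem{M} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, \emph{Comm. Math. Phys.} \textbf{78} (1981), 391--408.

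\bibitem{O1} T. H. Otway, Energy inequalities for a model of wave propagation in cold plasma, \emph{Publ. Mat.} \textbf{52} (2008); arXiv:math-ph/0504077.

\bibitem{O2} T. H. Otway, Unique solutions to boundary value problems in the cold plasma model, \emph{SIAM J. Appl. Math.} \textbf{70} (2010); arXiv:0803.2226.

\bibitem{V} A. Vasy, Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces (with an appendix by S. Dyatlov), \emph{Invent. Math.} \textbf{194} (2013), 381--513.

\end{thebibliography}

\end{document}
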